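\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\cupp}{cupp}
\DeclareMathOperator{\wh}{wh}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}

\begin{document}
\title[Ext-branching for Arthur type representations]{Restriction for general linear groups: an Ext-analogue of the non-tempered Gan-Gross-Prasad conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan determined which Arthur type representations of $\mathrm{GL}_{n+1}(F)$ and $\mathrm{GL}_n(F)$, $F$ non-Archimedean, have a non-zero Hom space. We study the same question for all Ext-groups. We give a combinatorial condition on the two parameters which always implies non-vanishing, and which is equivalent to it when one parameter is unmixed and the other is arbitrary. An example shows that the equivalence fails without any hypothesis. We also disprove a conjectured decomposition of these groups in terms of derivatives.
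\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a non-Archimedean local field and $G_n=\mathrm{GL}_n(F)$. Let $\pi_M$ and $\pi_N$ be Arthur type representations of $G_{n+1}$ and $G_n$. Gan, Gross and Prasad \cite{GGP20} predicted that $\Hom_{G_n}(\pi_M,\pi_N)\neq0$ exactly when the Arthur parameters $M$ and $N$ are relevant. Gurevich \cite{Gu22} proved that relevance is necessary, and Chan \cite{Ch22} proved the full statement. Chan later determined the Hom space for all irreducible pairs \cite{Ch22b}.

The study of the higher Ext-groups was begun by Prasad \cite{Pr18}. Both \cite[Remark 5.8]{GGP20} and \cite[Section 7]{Ch22} ask when
\[ \Ext^*_{G_n}(\pi_M,\pi_N)=\bigoplus_i\Ext^i_{G_n}(\pi_M,\pi_N) \]
is non-zero. The answer is known when one representation is generic \cite[Theorem 7.4]{Ch22}, and, by Qadri \cite{Qa24}, when both are products of discrete series and their Zelevinsky duals. For general parameters, Chan and Qadri \cite{CQ26} proved that a condition called strong Ext relevance is sufficient. It is not necessary, even when one representation is generic. Our goal is a criterion containing these three results.

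\subsection{Ext-relevant pairs}

Let $\rho$ be a unitarizable cuspidal representation, $\nu=|\det|_F$, and $[x,y]_\rho=\{\nu^x\rho,\nu^{x+1}\rho,\dots,\nu^y\rho\}$. Let $u=u_\rho(a,b)$ be the Speh representation whose Deligne and Arthur $\mathrm{SL}_2$-factors have dimensions $a$ and $b$, and let $u^-=u_\rho(a,b-1)$. Call $u$ \emph{positive} if $a\geq b$ and \emph{negative} if $a<b$. Put
\[ I(u)=\Big[\tfrac{|a-b|}2,\tfrac{a+b}2-1\Big]_\rho,\qquad
J(u)=\begin{cases} I(u)&\text{if $u$ is positive},\\ \big[\frac{b-a}2-1,\frac{a+b}2-1\big]_\rho&\text{if $u$ is negative}.\end{cases}\]
Thus $I(u)$ has $\min(a,b)$ elements, and $I(u^-)$ is empty if $b=1$. Write $\pi_M$ as a product of Speh representations $u_k$ ($k\in K$), and $\pi_N$ as a product of Speh representations $u'_l$ ($l\in L$).

\begin{definition}
A \emph{marking} of $N$ is a choice of $h_l\in J(u'_l)$ for each negative $u'_l$. The factor $u'_l$ \emph{enters} a set $T$ of cuspidal representations if $J(u'_l)$ meets $T$ and, in case $u'_l$ is negative, $h_l\notin T$. We say that $N$ \emph{covers} $M$ if there is a marking such that
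\begin{equation}\label{hall}
\#\{k:T\subset I(u_k^-)\}\ \leq\ \#\{l: u'_l\text{ enters }T\}
\end{equation}
for every non-empty $T$. If this is only required when $T$ is a segment, we say that $N$ \emph{weakly covers} $M$. The pair is \emph{Ext-relevant} if each of $M,N$ covers the other.
\end{definition}

Call a parameter \emph{unmixed} if, on each cuspidal line, either all its factors have $a\geq b-1$ or all have $a\leq b$. Examples are tempered parameters, irreducible parameters, and parameters with trivial Deligne $\mathrm{SL}_2$.

\begin{theorem}\label{main}
Let $\pi_M$ and $\pi_N$ be Arthur type representations of $G_{n+1}$ and $G_n$.
\begin{enumerate}
\item If $(M,N)$ is Ext-relevant, then $\Ext^*_{G_n}(\pi_M,\pi_N)\neq0$.
\item If $\Ext^*_{G_n}(\pi_M,\pi_N)\neq0$, then each of $M,N$ weakly covers the other.
\item Suppose that at least one of $M,N$ is unmixed, or that all factors of both satisfy $\min(a,b-1)\leq2$. Then $\Ext^*_{G_n}(\pi_M,\pi_N)\neq0$ if and only if $(M,N)$ is Ext-relevant.
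\end{enumerate}
\end{theorem}

For instance, suppose that all factors are positive, and let $M^-$ be the parameter of the product of the $u_k^-$. Only singletons $T$ matter, and the criterion reads: $M^-\subset N$ and $N^-\subset M$ after restriction to the Weil group times the diagonal $\mathrm{SL}_2$.

Part (3) includes the cases of \cite[Theorem 7.4]{Ch22} and \cite{Qa24}. Part (1) includes the branching theorem of \cite{CQ26}. Indeed, Ext-relevance is preserved by direct sums, and a strongly Ext relevant pair is a sum of pairs $(u,u')$ or $(u',u)$ with $u=u_\rho(a,b)$ and $u'=u_\rho(a,b-1)$ or $u_\rho(b-1,a)$. Such a pair is Ext-relevant: where a mark is needed, take the right end of $J(u)$ and the left end of $J(u')$. A simple Ext-relevant pair outside all three results is $(u_\rho(a,b),u_\rho(a-1,b))$ with $a>b\geq2$. Here and below the ranks can be adjusted by cuspidal factors on new lines.

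\subsection{Limits of the criterion}

One would like (3) to hold with no hypothesis. It does not. We omit $\rho$ when it is the trivial character of $G_1$.

\begin{theorem}\label{mixed}
Let $\sigma$ be a unitarizable cuspidal representation of $G_2$, and let
\[ \pi_M=u(3,2)\times u(3,4)\times u(1,4),\qquad \pi_N=u(3,1)\times u(2,4)\times u(2,4)\times\sigma. \]
Then $\Ext^*_{G_{21}}(\pi_M,\pi_N)\neq0$, although $N$ does not cover $M$.
\end{theorem}

We do not obtain an exact criterion for the pairs outside (3), and we do not determine the degrees of the non-zero groups. On the latter problem, \cite[Conjecture 7.1]{Ch22} predicts that
\begin{equation}\label{conj}
\Ext^i_{G_n}(\pi_M,\pi_N)\cong\bigoplus_k\Ext^i_{G_{n+1-k}}(\pi_M^{[k]},{}^{(k-1)}\pi_N).
\end{equation}

\begin{proposition}\label{false}
For $\pi_M=u(2,2)\times u(1,1)$ and $\pi_N=u(1,2)\times u(2,1)$, formula \eqref{conj} fails in degree $2$.
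\end{proposition}

\subsection{Outline of the proof}

For necessity, we move a family of segments from one end of a Bernstein-Zelevinsky layer to the other. The Jacquet modules of $\pi_N$ bound the number that can arrive, and this bound is \eqref{hall}.

For sufficiency, the usual Euler-Poincar\'e characteristic is of no use, since it vanishes unless both representations are generic \cite{Pr18}. We show that the Ext-groups of any two irreducible representations carry a grading, and we compute the graded Euler-Poincar\'e characteristic (Theorem \ref{graded}). For Arthur type representations it is, up to a scalar, the value of a quadratic form which is positive definite when the grading variable is slightly larger than $1$. A determinant shows that the argument of this form is non-zero for an Ext-relevant pair.

\subsection{Remarks}

The main external input is Chan's theorem on standard modules \cite{Ch23}. Commuting factors inside a product to compute Ext-groups is a device of \cite{Ch22}, also used in \cite{CZ26} for two representations of one group. Graded Bernstein-Zelevinsky derivatives were studied by Gurevich \cite{Gu21}. Our positivity argument is modelled on reflection positivity in statistical mechanics. The link between zero patterns and generic intersections in Lemma \ref{mds} is taken from Brakensiek, Gopi and Makam \cite{BGM}.

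\subsection{Structure of the paper}

Section \ref{prelim} collects known facts. Section \ref{necessity} proves the necessary conditions. Sections \ref{grading} and \ref{positivity} construct the grading and prove positivity. Theorem \ref{main} is proved in Section \ref{proofmain}, and the two counterexamples in Section \ref{examples}.

\section{Notations and Preliminaries}\label{prelim}

\subsection{Segments and words}

We follow the notation of \cite{Ch22}. Thus $\cupp$ is the cuspidal support, $\theta(g)=g^{-t}$, and $\pi^{(k)}$, ${}^{(k)}\pi$ are the right and left derivatives, with shifts $\pi^{[k]}=\nu^{1/2}\pi^{(k)}$ and ${}^{[k]}\pi=\nu^{-1/2}\cdot{}^{(k)}\pi$. On a fixed cuspidal line we write $p$ for $\nu^p\rho$. For a statement $P$, $[P]$ is $1$ if $P$ holds and $0$ otherwise.

Let $r$ denote Jacquet functors for standard parabolic subgroups. Second adjointness reads
\begin{equation}\label{adj}
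\Ext^*(\pi_1\times\pi_2,\pi)\cong\Ext^*(\pi_2\boxtimes\pi_1,r\pi).
\end{equation}
The \emph{words} of $\pi$ are the cuspidal composition factors of its Jacquet modules. The words of a product are the shuffles of words of the factors.

There are two \emph{kinds} of segment representations: $\langle\Delta\rangle$, whose only word is increasing, and $\St(\Delta)$, whose only word is decreasing. They give the two classifications $\langle\m\rangle$ and $\St(\m)$ by multisegments. A \emph{ladder} is a multisegment whose left ends and right ends are both strictly increasing. Two segments are \emph{juxtaposed} if they are linked and disjoint.

\begin{lemma}\label{commute}
The following pairs have an irreducible product, and hence commute.
\begin{enumerate}
\item Two segment representations of the same kind which are not linked \cite{Ze80}.
\item Two segment representations of different kinds which are not juxtaposed \cite{BLM13}.
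\item The representations, of the same kind, of a segment $[x+1,y]$ and of a ladder whose left ends are at most $x$ and whose right ends include all of $[x,y]$.
\end{enumerate}
\end{lemma}

Part (3) is a case of the matching criterion \cite[Proposition 5.1]{LM16} and its Zelevinsky dual: match each segment preceding $[x+1,y]$ with the next segment of the ladder.

\subsection{Speh representations}

The next lemma is read off from the descriptions of Jacquet modules and derivatives of ladders in \cite{KL12,LM14}.

\begin{lemma}\label{speh}
Let $u=u_\rho(a,b)$ and $s=\frac{b-a}2-1$.
\begin{enumerate}
\item Each word of $u$ begins with $\frac{a-b}2$ and ends with $s+1$. Between two occurrences of $p$, both $p-1$ and $p+1$ occur.
\item A non-zero right derivative of $u$ has cuspidal support $\cupp(u)-[s+1,y]$, where $s\leq y\leq\frac{a+b}2-1$.
\item A non-zero ${}^{[k]}u$ has the form $\St(\m)\cong\langle\n\rangle$, where $\m$ and $\n$ are ladders whose right ends include $I(u^-)$. The left ends of $\m$ are at most $\frac{b-a-1}2$, and those of $\n$ are at most $\frac{a-b+1}2$.
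\end{enumerate}
\end{lemma}

\subsection{Bernstein-Zelevinsky filtrations}

Let $\Gamma_k$ be the Gelfand-Graev representation of $G_k$. It is projective \cite{CS19}, and its Bernstein components are finitely generated \cite{BH03}. The restriction to $G_n$ of a $G_{n+1}$-representation $\pi$ has a functorial filtration with layers $\pi^{[k]}\times\Gamma_{k-1}$. Applying $\theta$ gives another one, with layers $\Gamma_{k-1}\times{}^{[k]}\pi$. Let $\lambda(\m)$ be the standard module with quotient $\St(\m)$.

\begin{theorem}[{\cite[Theorem 1.1]{Ch23}}]\label{standard}
For standard modules $\lambda$ of $G_{n+1}$ and $\lambda'$ of $G_n$, the space $\Ext^i_{G_n}(\lambda,\lambda'^\vee)$ is one-dimensional for $i=0$ and zero for $i>0$.
\end{theorem}

\section{The necessary conditions}\label{necessity}

\begin{proposition}\label{nec}
Suppose $\Ext^*_{G_n}(\pi_M,\pi_N)\neq0$. Then $N$ weakly covers $M$. If $M$ is unmixed, then $N$ covers $M$.
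\end{proposition}

\begin{proof}
Call a finite length representation $V$ \emph{active} if $\Ext^*(V,\pi_N)\neq0$. For each of the following replacements inside an active product, at least one outcome is active.
\begin{itemize}
\item[(R1)] Replace a factor by one of its composition factors.
\item[(R2)] Replace $\langle\m\rangle$ or $\St(\m)$ by a product of segment representations of the same kind, whose multisegment is obtained from $\m$ by union-intersection operations. The order of the factors may be prescribed for each multisegment.
\item[(R3)] Replace the product of two linked segment representations of one kind by the product in the opposite order, or by the product for their union and intersection.
\end{itemize}
All three follow from long exact sequences, together with induction on $\m$ for (R2).

\emph{Step 1: the marking.} By the second filtration and the Leibniz rule, we have $\Ext^*(\Gamma\times X,\pi_N)\neq0$, where $\Gamma$ is a Gelfand-Graev representation and $X$ is a product of shifted left derivatives $X_k$ of the $u_k$. Let $E^i=\Ext^i(X,r\pi_N)$, with Ext taken over the first factor of the Levi subgroup. By \eqref{adj}, some $E^i$ has a generic composition factor. By Lemma \ref{speh}(2), its cuspidal support is
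\[ \gamma=\cupp(\pi_N)-\cupp(X)=\sum_l[s_l+1,y_l], \]
where $s_l$ is the number $s$ attached to $u'_l$. Mark each negative $u'_l$ by $h_l=y_l$.

Let $W$ be the product of the members of $\gamma$, in increasing order on each line. The reversed word occurs in the generic representation. Take the least $i$ for which it occurs in $E^i$. The spectral sequence for Ext over a product of groups and \eqref{adj} give $\Ext^i(W\times X,\pi_N)\neq0$. So $W\times X$ is active.

\emph{Step 2: the inequality to be proved.} Let $T$ be a segment, or any non-empty set if $M$ is unmixed. Let $\kappa$ be the left side of \eqref{hall}. We may assume $\kappa>0$. Then $T=\{j_1<\dots<j_m\}$ lies on one line and $j_1\geq0$. Factors on other lines commute with everything that we shall move, and we ignore them.

Let $\gamma(p)$ be the multiplicity of $p$ in $\gamma$. Let $d(V)$ be the multiplicity of $j_1$ in $\cupp(V)$ minus that of $j_1+1$. Put
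\begin{align*}
e_0&=\#\{l: u'_l\text{ is positive},\ I(u'_l)\cap T\neq\emptyset,\ j_1\notin I(u'_l)\},\\
e_i&=\#\{l: j_i<s_l<j_{i+1},\ j_{i+1}\in J(u'_l)\}\qquad(1\leq i<m).
\end{align*}
We shall prove
\begin{equation}\label{count}
\sum_{i=2}^m\big(\gamma(j_i)-\gamma(j_i+1)\big)-\sum_{i=1}^{m-1}e_i-\big(d(X)-\kappa\big)\ \leq\ e_0.
\end{equation}
We have $d(X)=d(\pi_N)-\gamma(j_1)+\gamma(j_1+1)$ and $d(u'_l)=[j_1\in I(u'_l)]$. Also $\gamma(j)-\gamma(j+1)=\#\{l:y_l=j\}-\#\{l:s_l=j\}$. So \eqref{count} says that
\[ \kappa+\#\{l:y_l\in T\}\leq\#\{l:s_l\in T\}+\#\{l:j_1\in I(u'_l)\}+\sum_{i=0}^{m-1}e_i. \]
The sets counted on the right are disjoint, and $J(u'_l)$ meets $T$ for each of their members. Hence \eqref{count} implies \eqref{hall}.

By Lemma \ref{speh}(3), each $X_k$ has all its left ends at most $j_1$ in at least one of the two classifications. Call that kind \emph{good} for $X_k$. Then $d(X_k)$ is the number of segments ending at $j_1$. If $T\subset I(u_k^-)$, both kinds are good and $d(X_k)=1$. Thus $d(X)\geq\kappa$, which is \eqref{count} for $m=1$.

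Now let $m\geq2$. If $M$ is unmixed, one kind is good for all $k$; note here that $j_1\geq\frac12$ if some $u_k$ has $a=b$. In that case fix the \emph{other} kind. Otherwise fix either kind. A \emph{bundle} of size $c$ is a product of $c$ segment representations of the fixed kind with segments $[j_1+1,j]$, $j\in T\setminus\{j_1\}$. Its factors commute.

\emph{Step 3: forming a bundle.} For $1\leq i<m$, use (R1) and (R2) to replace the part of $W$ supported in $[j_i+1,j_{i+1}]$ by a product of segment representations of the fixed kind. Put first those not containing $j_i+1$, then the \emph{short} ones $[j_i+1,g]$ with $g<j_{i+1}$, and last the \emph{long} ones $[j_i+1,j_{i+1}]$. Let $c_i$ be the number of long ones.

The first group commutes with everything on its left. By \eqref{adj}, its letters form the end of a word of $\pi_N$. They lie in $[j_i+2,j_{i+1}]$, so by Lemma \ref{speh}(1) at most $e_i$ of them equal $j_{i+1}$. Therefore
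\begin{equation}\label{long}
c_i\geq\gamma(j_{i+1})-e_i.
\end{equation}
The long segments for $i=1$ form a bundle of size $c_1$.

\emph{Step 4: moving the bundle to the right.} We use Lemma \ref{commute} and (R3). For $i\geq2$, the bundle commutes with the first group. A short or long segment $[j_i+1,g]$ is either passed, or merges with one member of the bundle to give $[j_1+1,g]$, which commutes with the other members. In the long case we keep the merged segment in the bundle. In the short case we leave it behind. Similarly, each letter $j_m+1$ of $W$ costs at most one member, and larger letters cost nothing.

If $T\subset I(u_k^-)$, the bundle commutes with $X_k$ by Lemma \ref{commute}(3). For any other $k$, we arrange that the kind opposite to that of the bundle is good for $X_k$. This already holds if $M$ is unmixed. If $T$ is a segment, we can change the kind of a bundle without changing its size: apply (R2), put the segments containing $j_1+1$ last, and leave the others behind.

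Now replace $X_k$ by a product of segments of the opposite kind. Their left ends are at most $j_1$, and $d(X_k)$ of them end at $j_1$. The others commute with the bundle by Lemma \ref{commute}(2). Replace a segment ending at $j_1$ by a product of segments of the bundle's kind. Exactly one of these ends at $j_1$, and the rest commute with the bundle. Let the members pass that one in order of decreasing length. Once a member has merged with it, the union contains all later members. So at most one member is lost.

We obtain an active $V\times Y$, where $Y$ is a bundle of size
\[ c\geq c_1-\sum_{i=2}^{m-1}\big(\gamma(j_i+1)-c_i\big)-\gamma(j_m+1)-\big(d(X)-\kappa\big). \]
By \eqref{long}, it remains to show that $c\leq e_0$.

\emph{Step 5: the bound.} Let $\pi_1$ be the product of the positive $u'_l$ with $I(u'_l)\cap T=\emptyset$, and $\pi_2$ the product of the other factors. Suppose that $Y$ is of Steinberg kind. By \eqref{adj} and the geometric lemma for $\pi_N=\pi_1\times\pi_2$, we have
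\[ 0\neq\Ext^*(Y,\sigma_1\times\sigma_2)=\Ext^*(rY,\sigma_1\boxtimes\sigma_2), \]
where $\sigma_i$ is the first component of a composition factor of $r\pi_i$.

If $\cupp(\sigma_1)$ were non-empty, its largest letter would lie in $T$, by the shape of $rY$. By Lemma \ref{speh}(1), it would also lie in $I(u'_l)$ for a factor of $\pi_1$, which is impossible. So the letters of $Y$ form the beginning of a word of $\pi_2$. They lie in $[j_1+1,j_m]$. By Lemma \ref{speh}(1), only the $e_0$ factors counted above can contribute, and each supplies $j_1+1$ at most once. Hence $c\leq e_0$. For the other kind, use $\pi_N=\pi_2\times\pi_1$.
\end{proof}

\section{A grading on the Ext-groups}\label{grading}

\subsection{Quiver Hecke algebras}

For a cuspidal support $\mathfrak s$, let $R_{\mathfrak s}$ be the quiver Hecke algebra, with one quiver of type $A_\infty$ for each line. We use the following known facts.

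(K1) The Hecke algebra of a Bernstein block, completed at $\mathfrak s$, is Morita equivalent to the completion of $R_{\mathfrak s}$ \cite{BK99,BrK09,Ro08}; see also \cite{Gu21}. The equivalences respect Jacquet functors, and $\times$ becomes convolution in the reverse order. The polynomial generators have degree $2$. They are formal coordinates on the unramified twists of the letters, chosen independently of $\mathfrak s$, and their symmetric functions give the center. On a segment representation twisted by the character with coordinate $z$, they all act by $z$.

(K2) The algebra $R_{\mathfrak s}$ has finite global dimension. It has a chain of homogeneous idempotent ideals with subquotients $D_\m\otimes_{Z_\m}D'_\m$, indexed by the multisegments with support $\mathfrak s$ \cite{KLM13,BKM14}. Here $Z_\m=\operatorname{End}(D_\m)$ is the ring of polynomials in variables $z_i$, one for each segment, which are symmetric in equal segments. The left module $D_\m$ and the right module $D'_\m$ are free of finite rank over $Z_\m$. The module $D_\m\otimes_{Z_\m}\mathbb C[[z]]$ is $\lambda(\m)$ with each segment twisted by its own formal character.

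(K3) Let $\mathcal A$ be the Grothendieck ring of finite-dimensional graded modules, with scalars extended to $\mathbb Q(v)$, where $v$ is the degree shift. An irreducible representation has a self-dual graded lift. These lifts form the dual canonical basis \cite{VV11}, and ladders of pairwise intersecting segments give quantum minors \cite{LNT03}.

We use $\mathcal A$ in its dual Hall algebra form \cite{Ri90,Gr95}, normalized as follows. Put $q=v^{-2}$, a variable unrelated to $F$. Let $\wh(X)$ be the graded multiplicity of the generic representation in $X$. Let $d_p(X)$ be the multiplicity of $p$ in $\cupp(X)$, and put
\[ X*Y=v^{\langle X,Y\rangle}X\times Y,\qquad \langle X,Y\rangle=\sum_pd_p(X)\big(d_p(Y)-d_{p-1}(Y)\big). \]
Then $\wh$ is multiplicative for $*$. The elements $[\m]=\lambda(\m)/\wh(\lambda(\m))$ form a basis, and $[\m]$ is the $*$-product of its segments in the standard order. Unlinked segments commute for $*$. If $\Delta$ precedes $\Delta'$, then
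\begin{equation}\label{straight}
[\Delta]*[\Delta']=q^{-1}[\Delta+\Delta']+(1-q^{-1})[(\Delta\cup\Delta')+(\Delta\cap\Delta')].
\end{equation}

When $q$ is a prime power, regard $\m$ as a representation over $\mathbb F_q$ of the quiver with arrows $p\to p-1$. Then $[\m]*[\n]$ is the law of a uniformly random extension with submodule $\m$ and quotient $\n$. Up to powers of $v$ depending only on cuspidal supports, $r[\m]=\sum_{U\subset\m}[\m/U]\otimes[U]$. Let $\hom(\m,\n)$ be the dimension of the space of quiver homomorphisms. It is biadditive, and
\begin{equation}\label{hom}
\hom([a,b],[c,d])=[a\leq c\leq b\leq d].
\end{equation}

\subsection{The graded Euler-Poincar\'e characteristic}

Define a bilinear form on $\mathcal A$ by
\[ E([\m],[\n])=q^{\hom(\nu^{1/2}\m,\n)}. \]

\begin{theorem}\label{graded}
Let $\pi$ and $\pi'$ be irreducible representations of $G_{n+1}$ and $G_n$. The duals of the spaces $\Ext^i_{G_n}(\pi,\pi')$ can be graded so that the alternating sum of their graded dimensions is $E(\pi,\pi')$. In particular, $E(\pi,\pi')\neq0$ implies $\Ext^*_{G_n}(\pi,\pi')\neq0$.
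\end{theorem}

\begin{proof}
\emph{Step 1: a module computing the Ext-groups.} For smooth $\tau$ and $\tau'$, consider $H_i(G_n,\nu^{-1/2}\tau\otimes\theta(\tau'))$. For $\tau=\nu^{1/2}\pi$ and $\tau'=\pi'$, this is dual to $\Ext^i_{G_n}(\pi,\pi')$. By Shapiro's lemma it is Tor over $G_{n+1}\times G_n$ against a twist of $C_c^\infty(G_{n+1})$. This module has a Bernstein-Zelevinsky filtration, whose $k$-th layer computes
\begin{equation}\label{layer}
H_*\big(G_{n+1-k},\tau^{(k)}\otimes\theta({}^{(k-1)}\tau')\big).
\end{equation}
That layer is parabolically induced from $C_c^\infty(G_{n+1-k})\boxtimes\Gamma_k\boxtimes\Gamma_{k-1}$, so its Bernstein components are finitely generated.

Let $A$ be the completion of $R_{\mathfrak s}\otimes R_{\mathfrak s'}$, where $\mathfrak s=\cupp(\nu^{1/2}\pi)$ and $\mathfrak s'=\cupp(\pi')$. By (K1) and flatness of completion, we obtain a finitely generated right $A$-module $P$ such that the homology above is $\Tor_i^A(P,\tau\boxtimes\tau')$. The bottom layer $P^0\subset P$, with $k=n+1$, is the completion of the graded projective module computing $\wh(\tau)\wh(\tau')$.

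Let $\varpi$ be the homogeneous central element $\prod(y-y')$, where $y$ and $y'$ run over the polynomial generators of the two factors which carry the same letter. On the support of any other layer, the two cuspidal supports have a common member. Hence a power of $\varpi$ kills $P/P^0$.

\emph{Step 2: a filtration of $P$.} For $\xi=(\m,\n)$, let $D_\xi$, $D'_\xi$, $Z_\xi$ be the completed tensor products of the objects in (K2). Order the $\xi$ so that $A$ has a decreasing chain of ideals $A_\xi$ with subquotients $D_\xi\otimes_{Z_\xi}D'_\xi$.

By Theorem \ref{standard}, the derived reduction of $P\otimes^L_AD_\xi$ at the maximal ideal of $Z_\xi$ is $\mathbb C$ in degree $0$. By Nakayama's lemma, $H_\xi=P\otimes_AD_\xi$ is free of rank one over $Z_\xi$, and the higher Tor-groups vanish. So the $PA_\xi$ filter $P$ with subquotients $H_\xi\otimes_{Z_\xi}D'_\xi$. On these, $\varpi$ acts by a product of differences $z_i-z'_j$. Thus $P$ embeds in $P[\varpi^{-1}]=P^0[\varpi^{-1}]$.

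\emph{Step 3: poles.} The module $H^0_\xi=P^0\otimes_AD_\xi$ is also free of rank one. Write $\Delta_i$ and $\Delta'_j$ for the segments of $\m$ and $\n$. We claim that
\begin{equation}\label{poles}
H_\xi=\prod_{i,j}(z_i-z'_j)^{-\hom(\Delta_i,\Delta'_j)}\cdot H^0_\xi.
\end{equation}
(Up to a unit, the product is a Rankin-Selberg $L$-factor.) It suffices to extend scalars to $\mathbb C[[z,z']]$ and compute the length of $H_\xi/H^0_\xi$ at each prime $(z_i-z'_j)$.

Apply the Leibniz rule to \eqref{layer} for the deformed standard modules, with $k\leq n$. A term survives localization only if the two cuspidal supports agree at the generic point of $z_i=z'_j$. Then all other segments must be removed entirely, and a right derivative of $\St(\Delta_i)$ must equal a left derivative of $\St(\Delta'_j)$. By \eqref{hom}, there are $\hom(\Delta_i,\Delta'_j)$ such terms. For an essentially square-integrable $\delta$, the algebra $\Ext^*(\delta,\delta)$ is exterior on the class given by unramified twisting. So such a term has length one and lies in degree $0$. This proves \eqref{poles}.

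\emph{Step 4: $P$ is graded.} We claim that
\begin{equation}\label{cut}
P=\{f\in P^0[\varpi^{-1}]: f\otimes x\in H_\xi\text{ for all }\xi\text{ and all }x\in D_\xi\}.
\end{equation}
The action of $D_\xi\otimes D'_\xi$ on $D_\xi$ is given by a $Z_\xi$-valued pairing of $D'_\xi$ with $D_\xi$. The pairing is non-zero since $A_\xi$ is idempotent. As $D_\xi$ is generically irreducible, its Gram determinant $g$ is non-zero. Moreover $g$ is a function of $z$ times a function of $z'$, so it is prime to $\varpi$.

Let $f$ belong to the right side of \eqref{cut} and to $PA_\xi[\varpi^{-1}]$. Write its image in the subquotient as $h\otimes y$, where $h$ generates $H_\xi$ and $y\in D'_\xi[\varpi^{-1}]$. The condition at $\xi$ says that $y$ pairs integrally with $D_\xi$. So $gy\in D'_\xi$, and hence $y\in D'_\xi$. Subtracting an element of $P$ moves $f$ to the next step of the filtration. Induction gives \eqref{cut}.

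By \eqref{poles}, the conditions in \eqref{cut} are homogeneous. So $P$ is the completion of a graded submodule of $\varpi^{-e}P^0$ for large $e$, and the Tor-groups of graded modules are graded. By \eqref{poles}, the graded Euler characteristic on $\lambda(\m)\boxtimes\lambda(\n)$ is $v^{-2\hom(\m,\n)}\wh(\lambda(\m))\wh(\lambda(\n))$. The theorem follows by additivity.
\end{proof}

\subsection{Reflection}

Sending $[a,b]$ to $[-b,-a]$ defines a linear anti-automorphism $[\m]\mapsto[\m^\dagger]$, for both products. From \eqref{hom} one checks that
\begin{equation}\label{reflect}
E(X,Y)=E(Y^\dagger,X^\dagger)=q^{\sum_pd_p(X)(d_{p+1/2}(Y)-d_{p-1/2}(Y))}E(X^\dagger,Y^\dagger).
\end{equation}
The form $E$ is multiplicative over pairs of lines differing by $\nu^{1/2}$, and Speh representations are fixed by $\dagger$. So, in studying $E(\pi_M,\pi_N)$, we may fix $\rho$ and assume that $\pi_M$ lies on the line $\frac12+\mathbb Z$ and $\pi_N$ on the line $\mathbb Z$, with no condition on the ranks. We assume this in the next section.

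\section{Positivity}\label{positivity}

\subsection{A symmetric form}

To each factor $u$ of $\pi_M$ or $\pi_N$ attach a block of $|I(u)|$ \emph{strands}, having the sign of $u$. In each of $M$ and $N$, put the positive blocks first, and order the blocks of one sign by non-increasing midpoint of $I(u)$.

A \emph{label} of a strand is a non-negative element of its line. Let $\mathcal O$ be the local ring of $\mathbb Q(v)$ at $v=1$. Let $\mathbb T$ be the tensor product, over all strands, of the free $\mathcal O$-modules with bases $e_i$ indexed by labels. Put
\[ x^+_{ij}=\St([-i,j]),\qquad x^-_{ij}=(-1)^{i+j}\langle[-i,j]\rangle. \]
For label sequences $\mathbf i$ and $\mathbf j$, take the $\times$-product of the $x^{\pm}_{i_sj_s}$ over the strands $s$ of $M$, and the same over the strands of $N$. Call the result $\mu(\mathbf i,\mathbf j)\in\mathcal A\otimes\mathcal A$. Extend $\mu$ bilinearly to $\mathbb T\times\mathbb T$, and put $\mathcal E=E\circ\mu$. We note that
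\begin{equation}\label{euler}
\langle x^\pm_{ij},x^\pm_{i'j'}\rangle=[j\leq j']-[i<i'].
\end{equation}

\begin{lemma}\label{symmetric}
There are an automorphism $\Theta$ of $\mathbb T$ and a vector $w\in\mathbb T$ such that:
\begin{enumerate}
\item at $v=1$, $\Theta$ is the identity and $w=\bigotimes_u\bigwedge_{i\in I(u)}e_i$;
\item the form $\mathcal E(\Theta x,y)$ is symmetric;
\item $\mathcal E(\Theta w,w)$ is a non-zero multiple of $E(\pi_M,\pi_N)$;
\item if $\mathbf i$ has distinct labels within each block, then $\mu(\mathbf i,w)$ is a non-zero multiple of the product of the ladder representations with left ends $-i_s$ and right ends $I(u)$, of the kind used in that block.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the standard solution of the Yang-Baxter equation
\[ \mathcal R(e_i\otimes e_j)=v^{-[i=j]}e_i\otimes e_j+[i<j](v^{-1}-v)\,e_j\otimes e_i. \]
For strands $s<t$ of the same parameter, let $\mathcal R_{st}$ be $\mathcal R$ if both are positive, $\mathcal R^{-1}$ if both are negative, and the diagonal part of $\mathcal R$ otherwise. We claim that exchanging adjacent factors $s<t$ in $\mu(x,y)$ amounts to replacing $(x,y)$ by $(\mathcal R_{st}x,\mathcal R_{st}^{-1}y)$.

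For positive strands these are the quantum matrix relations, given by \eqref{straight} and \eqref{euler}. For negative strands, apply reversal of words, an anti-automorphism of $(\mathcal A,\times)$ which exchanges the two kinds. For opposite signs, $x^+_{ij}$ and $x^-_{i'j'}$ commute up to a power of $v$, by Lemma \ref{commute}(2). Compare the coefficients of the multisegment consisting of $[-i,j]$ and the singletons of $[-i',j']$. This gives $x^-_{i'j'}*x^+_{ij}=q^{[j'>j]-[i'>i]}x^+_{ij}*x^-_{i'j'}$. By \eqref{euler}, the factor for $\times$ is $v^{[j=j']-[i=i']}$, as claimed.

Let $\Theta_0$ be the product of the $\mathcal R_{st}$ along a reduced sequence of exchanges which reverses the strands of each parameter. By the Yang-Baxter equation it is independent of the sequence. In particular, it is unchanged when the sequence is read backwards. Hence
\[ \mu(x,y)^\dagger=\mu(\Theta_0y,\Theta_0^{-1}x). \]
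Let $c(\mathbf i)$ count the pairs of an $M$-strand $s$ and an $N$-strand $t$ with $i_s>i_t$. The exponent in \eqref{reflect} for $\mu(\mathbf i,\mathbf j)$ is $c(\mathbf i)-c(\mathbf j)$. The diagonal operator $q^{-c}$ commutes with $\Theta_0$. So $\Theta=q^{-c}\Theta_0$ satisfies $\mathcal E(x,y)=\mathcal E(\Theta y,\Theta^{-1}x)$, which is (2).

Let $w$ be the tensor product of the quantum wedges $w_u$ of the $e_i$, $i\in I(u)$, each formed with the $R$-matrix of its block. Pairing $w_u$ with distinct left labels gives a quantum minor, times a scalar which at $v=1$ is the sign of their ordering. This gives (1) and (4).

To compute $\Theta_0w$, first exchange whole blocks, and then reverse each block. The operator exchanging two blocks preserves the product of their quantum exterior powers and the total multiset of labels. Its off-diagonal terms increase the sum of the labels of the earlier block. If the two blocks have the same sign, with $u$ before $u'$, then every element of $I(u)\setminus I(u')$ exceeds every element of $I(u')\setminus I(u)$. So that sum is already maximal. Hence these operators act on $w$ by scalars, as do those for opposite signs. Therefore $\mu(\Theta w,w)$ is a product of multiples of the Speh representations $u$. The multiples are $\pm|I(u)|!$ at $v=1$, which gives (3).
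\end{proof}

\subsection{Cutting at the middle}

Let $\Omega$ be the set of partial matchings $f$ between $M$-strands and $N$-strands in which every negative $M$-strand is matched. Let $|f|$ be the number of pairs.

On a positive strand put $\eta(e_i)=e_i$. On a negative strand put $\eta(e_i)=e_i-e_{i-1}$, where $e_{-1}=0$ and $e_{-1/2}$ is an additional basis vector. Put $\epsilon(e_i)=1$ for every basis vector, and $\omega(e_i,e_j)=[i>j]$. For any partial matching $f$, let $\phi_f$ be the following functional on $\mathbb T|_{v=1}$. Apply $\eta$, then apply $\omega$ to each matched pair, with the $M$-strand first, and $\epsilon$ to each unmatched strand. Note that $\phi_f=0$ for $f\notin\Omega$.

\begin{lemma}\label{factor}
There are linear maps $\alpha_f,\beta_f:\mathbb T\to\mathcal O$ such that
\[ \mathcal E(x,y)=\sum_{f\in\Omega}(q-1)^{|f|}\alpha_f(x)\beta_f(y). \]
At $v=1$ we have $\alpha_f=\phi_f$ and $\beta_f=\sum_{g\subset f}(-1)^{|g|}\phi_g$. The $\phi_f$ with $f\in\Omega$ are linearly independent.
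\end{lemma}

\begin{proof}
We have $x^-_{ij}=v^{i+j}\sum_\m(-1)^{\#\m-1}[\m]$, summed over all ways of breaking $[-i,j]$ into segments. By \eqref{euler}, both $v^{i+j}$ and the change from $\times$ to $*$ contribute only factors which can be absorbed into $\alpha_f$ and $\beta_f$. We ignore them.

Let $q$ be a prime power. Then $\mu(\mathbf i,\mathbf j)$ is the signed law of a pair of random quiver representations $(V,V')$, with bases indexed by strands. The matrices of the arrows are upper triangular, with independent entries. The off-diagonal entries are uniform. A diagonal entry has law $\delta_1$ on a positive strand and $\delta_1-\delta_0$ on a negative strand.

Now $\mathcal E(\mathbf i,\mathbf j)$ is the expected number of homomorphisms $(V_p\to V'_{p+1/2})_p$. Fix the component $\varphi:V_{-1/2}\to V'_0$. Its extensions to the left and to the right are independent. Their expected numbers depend only on $\mathbf i$ and on $\mathbf j$ respectively, and on the orbit of $\varphi$ under the two upper triangular groups. These orbits are represented by the partial matchings $f$, and have $(q-1)^{|f|}$ times a power of $q$ elements. We absorb this power too, which defines $\alpha_f$ and $\beta_f$.

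The right half depends on the arrow $\psi:V_{1/2}\to V_{-1/2}$ only through $f\psi$. If a negative $M$-strand is unmatched, its diagonal entry does not affect $f\psi$, and the law of that entry has total mass zero. So only $f\in\Omega$ contribute.

Next we show that the two expectations are Laurent polynomials in $q$. Expand the negative strands into broken ones. Prolong the strands of one half across the cut by distinct lengths, so that the kernels or images of the new arrows give the standard flag. By \eqref{straight}, the law of the isomorphism class of that half, with its flag, has coefficients in $\mathbb Z[q^{-1}]$. At $q=1$ it is concentrated on the direct sum of the strands.

For given isomorphism classes, the extendable $\varphi$ form a coordinate subspace $U$, and the number of extensions is a fixed power of $q$. After permuting the two bases, $U$ is stable under the upper triangular groups. A simple transposition, followed by averaging over these groups, acts on functions of $f$ by a matrix with entries $0,1,q^{-1},1-q^{-1}$. At $q=1$ this matrix is the transposition itself; this is the Hecke algebra action of \cite{So90}. Hence the proportion of the orbit of $f$ lying in $U$ is a polynomial in $q^{-1}$, with value $[f\in U]$ at $q=1$.

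So at $q=1$ we only have to ask whether $f$ extends for the direct sum. For a matched pair $(s,t)$ of unbroken strands, the condition is $i_s>i_t$ on the left and $j_s<j_t$ on the right. These are the forms $\omega$ and $\epsilon\otimes\epsilon-\omega$. On a negative strand only the break nearest to the cut matters, and the signed sum replaces $e_i$ by $\eta(e_i)$. The one exception is the left label $\frac12$, for which $e_{1/2}$ is unchanged. This is harmless, since the strand is matched and $\omega(e_{-1/2},\cdot)=0$. The stated values follow.

Finally, fix $f\in\Omega$. On its matched pairs put the vectors $(e_i-e_{i-1})\otimes(e_{i-1/2}-e_{i+1/2})$, with the labels $i$ large and far apart. Put $e_{1/2}$ on each unmatched $M$-strand, and a basis vector with a still larger label on each unmatched $N$-strand. This tensor is $\eta(y)$ for some $y$, and $\phi_g(y)=[g=f]$.
\end{proof}

\begin{proposition}\label{positive}
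$E(\pi_M,\pi_N)\neq0$ if and only if $\beta_f(w)\neq0$ in $\mathcal O$ for some $f\in\Omega$. This holds if some $\phi_f(w)\neq0$, and also if $\mathcal E(x,w)\neq0$ for some $x\in\mathbb T$.
\end{proposition}

\begin{proof}
By Lemma \ref{factor}, the $\beta_f$ are linearly independent at $v=1$, and inversion gives $\alpha_f=\sum_{g\subset f,\,g\in\Omega}(-1)^{|g|}\beta_g$ there. Choose $y_f\in\mathbb T$ with $\beta_g(y_f)=[f=g]$, and put $Q_{fg}=\mathcal E(\Theta y_f,y_g)=(q-1)^{|g|}\alpha_g(\Theta y_f)$. By symmetry,
\[ (q-1)^{|g|}\alpha_g(\Theta x)=\mathcal E(\Theta x,y_g)=\mathcal E(\Theta y_g,x)=\sum_fQ_{gf}\beta_f(x). \]
Therefore
\[ \mathcal E(\Theta w,w)=\sum_{f,g}Q_{fg}\,\beta_f(w)\beta_g(w). \]
Since $Q$ is symmetric, $Q_{fg}$ is divisible by $(1-q)^{\max(|f|,|g|)}$. If $|f|=|g|$, the quotient equals $[f=g]$ at $v=1$. So the matrix with entries $(1-q)^{-(|f|+|g|)/2}Q_{fg}$ tends to the identity as $v$ decreases to $1$. Thus $Q$ is positive definite for real $v$ slightly larger than $1$. The first assertion follows from Lemma \ref{symmetric}(3), and the second from Lemma \ref{factor}.
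\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

\subsection{Two lemmas on coverings}

We use the GM-MDS theorem of Lovett \cite{Lo18} and Yildiz-Hassibi \cite{YH19}. Let $L$ be a finite set, and let $S_l$ ($l\in L$) be subsets of a finite set $S$ with $|S|\geq|L|$. Suppose that $|\bigcap_{l\in D}S_l|\leq|L|-|D|$ for all non-empty $D\subset L$. The theorem gives vectors $g_x\in\mathbb C^L$ ($x\in S$), any $|L|$ of which are independent, such that the $l$-th coordinate of $g_x$ vanishes for $x\in S_l$.

\begin{lemma}\label{mds}
Suppose that $N$ covers $M$. Then a generic matrix $(Z_{kl})$ has the following property. Let $\varphi_k$ be functions supported on $I(u_k^-)$. Suppose that $\sum_kZ_{kl}\varphi_k$ vanishes on $J(u'_l)$ for each positive $u'_l$, and is constant on $J(u'_l)$ for each negative $u'_l$. Then all $\varphi_k$ are zero.
\end{lemma}

\begin{proof}
It suffices to find one such matrix. Let $L^-\subset L$ index the negative factors. Put $S=K\sqcup L$ and
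\[ C_p=\{k:p\in I(u_k^-)\}\sqcup\{l:p\notin J(u'_l)\}. \]
Let $S_l=C_{h_l}$ for $l\in L^-$, and $S_l=L^-$ otherwise. For $D\subset L^-$, the required inequality follows from \eqref{hall} with $T=\{h_l:l\in D\}$. For any other $D$, the intersection lies in $L^-\setminus D$. So we obtain vectors $g_x$. Define $Z$ by $g_k=\sum_lZ_{kl}g_l$.

Let $c_l$ be the constant value of $\sum_kZ_{kl}\varphi_k$ on $J(u'_l)$, and put $c=\sum_lc_lg_l$. For each $p$, the vector $c-\sum_k\varphi_k(p)g_k$ is a combination of the $g_l$ with $p\notin J(u'_l)$. Hence $c$ lies in the span of $\{g_x:x\in S_l\}$ for every $l$. All its coordinates therefore vanish. Finally $|C_p|\leq|L|$ by \eqref{hall}, so the $g_x$ with $x\in C_p$ are independent. Thus $\varphi_k(p)=0$.
\end{proof}

\begin{lemma}\label{weak}
Suppose that $N$ weakly covers $M$. If $N$ is unmixed, or if $|I(u_k^-)|\leq2$ for all $k$, then $N$ covers $M$.
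\end{lemma}

\begin{proof}
We only need to consider sets $T$ contained in some $I(u_k^-)$. In the second case these are segments. Let $N$ be unmixed, and work on one line.

If all factors there have $a\geq b-1$, re-mark the negative ones at $-\frac12$. For $p\in T$, every factor with $p\in J(u'_l)$ now enters $T$. So the original inequality for $\{p\}$ implies the one for $T$.

If all factors have $a\leq b$, let $\overline T$ be the smallest segment containing $T$. If $u'_l$ enters $\overline T$, then $J(u'_l)$ either starts at $0$ or has a point outside $\overline T$. So it contains an end of $\overline T$, and $u'_l$ enters $T$. The left side of \eqref{hall} is the same for $T$ and $\overline T$.
\end{proof}

\subsection{End of the proof}

We first prove (1). By Theorem \ref{graded}, it suffices to show that $E(\pi_M,\pi_N)\neq0$ in the setting of Section \ref{positivity}. Let $U_k$ be the complex span of the $\eta(e_i)$ with $i\in I(u_k)$, and let $U_k^0=U_k\cap\ker\epsilon$. Define $U'_l$ and $U'^0_l$ in the same way. Pair $\bigoplus_kU_k$ with $\bigoplus_lU'_l$ by using $Z_{kl}\omega$ on $U_k\times U'_l$, with $Z$ generic.

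The space $U_k^0$ has basis $e_{p+1/2}-e_{p-1/2}$ with $p\in I(u_k^-)$, and $\omega(e_{p+1/2}-e_{p-1/2},e_j)=[j=p]$. The dual of $U'_l$ is the space of functions on $J(u'_l)$, taken modulo constants if $u'_l$ is negative. So Lemma \ref{mds} says that $\bigoplus U_k^0$ injects into the dual of $\bigoplus U'_l$. Since $M$ covers $N$, the same holds with the two sides exchanged.

Choose a basis of each $U_k^0$ and $U'^0_l$. For a positive factor, complete it by one vector with $\epsilon=1$. In the matrix of the pairing, the rows coming from the $U_k^0$ are independent, and so are the columns coming from the $U'^0_l$. Extend them to a maximal independent set of rows and a maximal independent set of columns. The resulting minor is non-zero.

In each block, the wedge of the chosen vectors is proportional either to $\eta(w_u)$ or to its contraction with $\epsilon$ on one strand. Expanding the minor therefore expresses it as a linear combination of the $\phi_f(w)$. One of these is non-zero, and Proposition \ref{positive} proves (1).

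By \cite[Proposition 4.1]{Ch22}, we have $\Ext^i_{G_n}(\pi_M,\pi_N)\cong\Ext^i_{G_{n+1}}(\pi_N^\vee\times\sigma,\pi_M^\vee)$ for a unitarizable cuspidal representation $\sigma$ of $G_2$ on a new line. Neither dualizing nor adding $\sigma$ affects our conditions. So Proposition \ref{nec} also holds with $M$ and $N$ exchanged, and this proves (2).

For (3), suppose that $\Ext^*_{G_n}(\pi_M,\pi_N)\neq0$ and that, say, $M$ is unmixed. Then $N$ covers $M$ by Proposition \ref{nec}, and $M$ covers $N$ by (2) and Lemma \ref{weak}. Under the other hypothesis of (3), Lemma \ref{weak} applies in both directions. \qed

\section{Two counterexamples}\label{examples}

\subsection{Proof of Theorem \ref{mixed}}

The sets $I(u_k^-)$ are $\{1\}$, $[0,2]$ and $\{1\}$. On their line, $N$ has one positive factor, with $J=\{1\}$, and two negative factors, with $J=[0,2]$. The inequality for $T=\{1\}$ forces both marks into $\{0,2\}$. Then no factor enters $T=\{0,2\}$. So $N$ does not cover $M$.

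By Theorem \ref{graded} and Proposition \ref{positive}, it remains to find $\mathbf i$ with $\mathcal E(\mathbf i,w)\neq0$. We may drop $\sigma$. Write $\doteq$ for equality up to a non-zero element of $\mathbb Q(v)$, and define $([\m],[\n])=[\m=\n]\,|\operatorname{Aut}\m|$. In the Hall algebra, $(X_1\times X_2,Y)\doteq(X_2\otimes X_1,rY)$.

The increasing product $W_\gamma$ of the members of $\gamma$ is proportional to the uniform law, so $(W_\gamma,\cdot)\doteq\wh$. By \eqref{reflect}, $E$ counts homomorphisms $\n\to\nu^{-1/2}\m$, up to a factor depending on the supports. Sorting them by their images gives
\begin{equation}\label{gradedbz}
E(X,Y)=\sum_\gamma c_\gamma\,(W_\gamma\times X_\gamma,Y),\qquad c_\gamma\neq0,
\end{equation}
where $X_\gamma$ is the part of $\sum_k{}^{[k]}X$ with support $\cupp(Y)-\gamma$.

Take widely spaced integers $n_0\ll n_1\ll\dots\ll n_5\ll0$. By Lemma \ref{symmetric}(4), we can choose $\mathbf i$ so that $\mu(\mathbf i,w)\doteq X\otimes Y$, where
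\begin{align*}
\nu^{-1/2}X&=\St([n_0,0]+[n_1,1])\times\langle[n_2,0]+[n_4,1]+[n_5-1,2]\rangle\times\langle[n_3,1]\rangle,\\
Y&=\St([n_5,1])\times C,\qquad C=\langle[n_1,1]+[n_2,2]\rangle\times\langle[n_3,1]+[n_4,2]\rangle.
\end{align*}
In a non-zero term of \eqref{gradedbz}, $X_\gamma$ has the support of a right derivative of $Y$. Such a derivative keeps the left ends $n_1,\dots,n_4$ and can only raise $n_5$. A left derivative of $\nu^{-1/2}X$ shortens $[n_0,0]$ on the right, and raises the left ends of the last two factors by at most one. So $[n_0,0]$ must disappear, $n_5-1$ must become $n_5$, and nothing else changes. Thus $\gamma=\{1,2\}$ and $X_\gamma\doteq\St([n_1,1])\times B$, where
\[ B=\langle[n_2,0]+[n_4,1]+[n_5,2]\rangle\times\langle[n_3,1]\rangle. \]

No word of $Y$ ends with $2$, so $(\nu^2\times\nu\times X_\gamma,Y)=0$. By \eqref{straight}, we may therefore replace $W_\gamma=\nu\times\nu^2$ by $\St([1,2])$. Again by \eqref{straight},
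\[ \St([1,2])\times\St([n_1,1])=c\,\St([n_1,1])\times\St([1,2])+c'\,\St([n_1,2])\times\nu,\qquad c'\neq0. \]
By Lemma \ref{commute}, both $\St([1,2])$ and $\nu$ commute with $B$ up to powers of $v$. For the first factor of $B$, use that $\St([1,2])$ is a combination of $\nu\times\nu^2$ and $\nu^2\times\nu$. No word of $Y$ begins with the letters $1,2$ in either order, so the first term contributes zero. Hence
\[ E(X,Y)\doteq\big(\St([n_1,2])\times B\times\nu,\,Y\big)\doteq\big(\St([n_1,2])\times B,\ \St([n_5,0])\times C\big). \]

The polynomial $|\operatorname{Aut}\m|$ vanishes at $q=1$ to order $\#\m$. Here $\#\m\geq5$, since $0$ has multiplicity five. At $v=1$, the five-segment terms on either side are obtained by permuting the right ends within each ladder, with coefficients $\pm1$ \cite{LM14}. The two sides share exactly one such term, namely
\[ [n_1,2]+[n_2,1]+[n_3,1]+[n_4,2]+[n_5,0]. \]
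So the last pairing vanishes to order exactly five at $v=1$. In particular it is non-zero. \qed

\subsection{Proof of Proposition \ref{false}}

Write $\St_n=u(n,1)$ and $1_n=u(1,n)$. We have resolutions by standard modules
\begin{gather*}
0\to\St_3\times1_1\times1_1\to\St([0,1])\times1_1\times\St([-1,0])\to\pi_M\to0,\\
0\to\St_2\times\St_2\to\nu^{1/2}\times\St_2\times\nu^{-1/2}\to\pi_N^\vee\to0.
\end{gather*}
By Theorem \ref{standard}, $\dim\Ext^2_{G_4}(\pi_M,\pi_N)\leq1$.

On the right of \eqref{conj}, comparison of cuspidal supports shows that the term $k=2$ is $\Ext^2_{G_3}(\tau,\tau)$ with $\tau=\St_2\times\nu^{1/2}$. By Frobenius reciprocity, this is $\Ext^1_{G_2}(\St_2,\St_2)\otimes\Ext^1_{G_1}(\nu^{1/2},\nu^{1/2})\neq0$.

For $k=3$ we have $\pi_M^{[3]}=\St_2$. The representation ${}^{(2)}\pi_N$ has a filtration with layers $1_2$ and $\nu^{1/2}\times\nu^{-1/2}$, so it maps onto $1_2$. Since $\Ext^3_{G_2}=0$ and $\Ext^2_{G_2}(\St_2,1_2)\neq0$, this term is also non-zero. So the right side of \eqref{conj} has dimension at least $2$ in degree $2$. \qed

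\begin{thebibliography}{BKM14}
\bibitem[BLM13]{BLM13} I. Badulescu, E. Lapid and A. M\'inguez, Une condition suffisante pour l'irr\'eductibilit\'e d'une induite parabolique de $\mathrm{GL}(m,D)$, Ann. Inst. Fourier 63 (2013).
\bibitem[BGM]{BGM} J. Brakensiek, S. Gopi and V. Makam, Generic Reed-Solomon codes achieve list-decoding capacity, arXiv:2206.05256.
\bibitem[BrK09]{BrK09} J. Brundan and A. Kleshchev, Blocks of cyclotomic Hecke algebras and Khovanov-Lauda algebras, Invent. Math. 178 (2009).
\bibitem[BKM14]{BKM14} J. Brundan, A. Kleshchev and P. McNamara, Homological properties of finite-type Khovanov-Lauda-Rouquier algebras, Duke Math. J. 163 (2014).
\bibitem[BH03]{BH03} C. Bushnell and G. Henniart, Generalized Whittaker models and the Bernstein center, Amer. J. Math. 125 (2003).
\bibitem[BK99]{BK99} C. Bushnell and P. Kutzko, Semisimple types in $\mathrm{GL}_n$, Compositio Math. 119 (1999).
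\bibitem[Ch22]{Ch22} K. Y. Chan, Restriction for general linear groups: the local non-tempered Gan-Gross-Prasad conjecture (non-Archimedean case), J. Reine Angew. Math. 783 (2022); arXiv:2006.02623.
\bibitem[Ch22b]{Ch22b} K. Y. Chan, Quotient branching law for $p$-adic $(\mathrm{GL}_{n+1},\mathrm{GL}_n)$ I, arXiv:2212.05919.
\bibitem[Ch23]{Ch23} K. Y. Chan, Ext-multiplicity theorem for standard representations of $(\mathrm{GL}_{n+1},\mathrm{GL}_n)$, Math. Z. 303 (2023).
\bibitem[CQ26]{CQ26} K. Y. Chan and M. S. Qadri, An inductive Ext non-vanishing theorem for the $p$-adic general linear group, arXiv:2601.20635.
\bibitem[CS19]{CS19} K. Y. Chan and G. Savin, Bernstein-Zelevinsky derivatives: a Hecke algebra approach, IMRN (2019).
\bibitem[CZ26]{CZ26} K. Y. Chan and P. Zhou, On Ext-groups between Arthur-type modules of the graded Hecke algebras of type A, arXiv:2611.22961.
\bibitem[GGP20]{GGP20} W. T. Gan, B. Gross and D. Prasad, Branching laws for classical groups: the non-tempered case, Compositio Math. 156 (2020).
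\bibitem[Gr95]{Gr95} J. A. Green, Hall algebras, hereditary algebras and quantum groups, Invent. Math. 120 (1995).
\bibitem[Gu21]{Gu21} M. Gurevich, Graded Specht modules as Bernstein-Zelevinsky derivatives of the RSK model, arXiv:2110.11381.
\bibitem[Gu22]{Gu22} M. Gurevich, On restriction of unitarizable representations of general linear groups and the non-generic local Gan-Gross-Prasad conjecture, J. Eur. Math. Soc. 24 (2022).
\bibitem[KLM13]{KLM13} A. Kleshchev, J. Loubert and V. Miemietz, Affine cellularity of Khovanov-Lauda-Rouquier algebras in type A, J. London Math. Soc. 88 (2013).
\bibitem[KL12]{KL12} A. Kret and E. Lapid, Jacquet modules of ladder representations, C. R. Math. 350 (2012).
\bibitem[LM14]{LM14} E. Lapid and A. M\'inguez, On a determinantal formula of Tadi\'c, Amer. J. Math. 136 (2014).
\bibitem[LM16]{LM16} E. Lapid and A. M\'inguez, On parabolic induction on inner forms of the general linear group over a non-archimedean local field, Selecta Math. 22 (2016).
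\bibitem[LNT03]{LNT03} B. Leclerc, M. Nazarov and J.-Y. Thibon, Induced representations of affine Hecke algebras and canonical bases of quantum groups, Progr. Math. 210 (2003).
\bibitem[Lo18]{Lo18} S. Lovett, MDS matrices over small fields: a proof of the GM-MDS conjecture, arXiv:1803.02523.
\bibitem[Pr18]{Pr18} D. Prasad, Ext-analogues of branching laws, Proc. ICM 2018; arXiv:1306.2729.
\bibitem[Qa24]{Qa24} M. S. Qadri, Non-tempered Ext branching laws for the $p$-adic general linear group, arXiv:2402.07423.
\bibitem[Ri90]{Ri90} C. M. Ringel, Hall algebras and quantum groups, Invent. Math. 101 (1990).
\bibitem[Ro08]{Ro08} R. Rouquier, 2-Kac-Moody algebras, arXiv:0812.5023.
\bibitem[So90]{So90} L. Solomon, The Bruhat decomposition, Tits system and Iwahori ring for the monoid of matrices over a finite field, Geom. Dedicata 36 (1990).
\bibitem[VV11]{VV11} M. Varagnolo and E. Vasserot, Canonical bases and KLR-algebras, J. Reine Angew. Math. 659 (2011).
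\bibitem[YH19]{YH19} H. Yildiz and B. Hassibi, Optimum linear codes with support-constrained generator matrices over small fields, IEEE Trans. Inform. Theory 65 (2019).
\bibitem[Ze80]{Ze80} A. Zelevinsky, Induced representations of reductive $p$-adic groups II, Ann. Sci. \'Ecole Norm. Sup. 13 (1980).
\end{thebibliography}

\end{document}
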